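\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\m}{\mathsf}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Depinning by quenched randomness in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a non-integrable directed polymer with Gaussian steps in a Gaussian environment on a half-space of $\R^d$. The polymer earns a reward $u$ at each visit to a reflecting wall. Without disorder, every $u>0$ binds it to the wall. We prove that, in every dimension, the critical reward is strictly positive whenever the quenched bulk free energy lies below the annealed one. This establishes the depinning by quenched randomness predicted by Kardar at all temperatures in dimensions $1+1$ and $2+1$, and throughout the strong disorder phase in higher dimensions. For $d\ge3$ the effect disappears at high temperature. We also show that the critical reward separates polymers that leave the wall from polymers that stay within $O(1)$ distance of it.
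\end{abstract}

\maketitle

\section{Introduction}

A directed polymer next to an attractive wall can follow the wall or search the bulk for a favorable environment. Kardar \cite{Kar} predicted that quenched randomness tips this balance: a wall that binds the polymer in a pure medium may fail to bind it in a random one. The transition is well understood for exactly solvable models in one space dimension. For the half-space log-gamma polymer it was located in \cite{BW,IMS}, and Das and Zhu \cite{DZ} proved that the endpoint stays within $O(1)$ distance of the wall in the bound phase. Ginsburg \cite{Gin} extended the pinning result to general weights, assuming that the wall raises the free energy. Kardar's prediction is about when that assumption fails. In this paper we prove the prediction for a model without exact formulas, in any dimension.

\subsection{The model and the main results}
Fix $d\ge1$. Let $\rho\ge0$ be a smooth, radial, radially nonincreasing function on $\R^d$, supported in the ball of radius $1/2$, with $\int\rho^2=1$. The environment is $\xi_t=\rho*\omega_t$, where $(\omega_t)_{t\ge1}$ are independent white noises on $\R^d$. Its covariance $R=\rho*\rho$ is radially nonincreasing, with $R(0)=1$ and $R(x)=0$ for $|x|\ge1$.

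Let $g_k$ be the centered Gaussian density with covariance $kI$. On paths with $S_0=S_N=0$ consider the measure
\[
P_N(dS)=\prod_{t=1}^Ng_1(S_t-S_{t-1})\,dS_1\cdots dS_{N-1}.
\]
For $x=(x^1,x^\perp)\in\R\times\R^{d-1}$ write $\hat x=(|x^1|,x^\perp)$. The folded path $\hat S$ is a Gaussian walk reflected at the wall $\{x^1=0\}$. We call $y_t=|S_t^1|$ its \emph{height}, and call $t$ a \emph{contact} if $y_t\le1$. For $\beta\ge0$ and $u\in\R$, the half-space partition function is
\begin{equation}\label{e:model}
Z_N(\beta,u)=\int\exp\Big(\sum_{t=1}^{N-1}\big[\beta\xi_t(\hat S_t)-\tfrac12\beta^2+u\ind\{y_t\le1\}\big]\Big)P_N(dS).
\end{equation}
The polymer measure is the integrand of \eqref{e:model}, normalized by $Z_N$. The bulk partition function $Z_N^{\rm bulk}(\beta)$ is defined in the same way with $u=0$ and with $S_t$ in place of $\hat S_t$. Set
\[
F(\beta,u)=\lim_{N\to\infty}\tfrac1N\E\log Z_N(\beta,u),\qquad f(\beta)=\lim_{N\to\infty}\tfrac1N\E\log Z_N^{\rm bulk}(\beta).
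\]
By Lemma \ref{l:basic}, these limits exist, $F\ge f$, and the critical reward
\[
u_c(\beta)=\sup\{u:F(\beta,u)=f(\beta)\}
\]
lies in $[0,\infty)$. In the pure medium $u_c(0)=0$; see \eqref{e:pure}. With our normalization the annealed bulk free energy is zero, so $f\le0$. We say that \emph{strong disorder} holds if $f(\beta)<0$. This is also called very strong disorder; see \cite{Com,JL}. The function $f$ is nonincreasing, and we put $\beta_c=\sup\{\beta:f(\beta)=0\}$.

\begin{theorem}[Depinning by quenched randomness]\label{t:main}
Fix $d\ge1$ and $\beta>0$. If $f(\beta)<0$, then $u_c(\beta)>0$.
\end{theorem}

Thus, for small $u>0$, the wall contributes exactly nothing to the free energy, although it binds both the pure and the annealed polymer. Our second result describes the dependence on dimension. It shows in particular that the hypothesis of Theorem \ref{t:main} cannot be dropped.

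\begin{theorem}[Phase diagram]\label{t:phase}
If $d\le2$, then $u_c(\beta)>0$ for every $\beta>0$. If $d\ge3$, there is $\beta_*$ with $0<\beta_*\le\beta_c<\infty$ such that $u_c(\beta)=0$ for $\beta<\beta_*$ and $u_c(\beta)>0$ for $\beta>\beta_*$.
\end{theorem}

The last result translates the transition into a statement about paths. Let $M_N(D)$ be the expected number of $t\in\{0,\dots,N\}$ with $y_t\le D$, under the polymer measure and the environment.

\begin{theorem}[Unbound and bound paths]\label{t:path}
Fix $d\ge1$ and $\beta>0$.
\begin{enumerate}
\item[(a)] If $u<u_c(\beta)$, then $M_N(D)/N\to0$ for every $D$.
\item[(b)] If $u>u_c(\beta)$, then $\lim_{D\to\infty}\liminf_{N\to\infty}M_N(D)/N=1$.
\end{enumerate}
\end{theorem}

Part (b) is a time-averaged analogue, in every dimension, of the $O(1)$ pinning in \cite{DZ,Gin}.

\subsection{Proof ideas}

\subsubsection{The mirror interpolation}
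The half-space polymer is a full-space polymer in a mirror-symmetric environment. Making the two sides independent increases the free energy. The rate of increase is the expected number of times at which two replicas occupy mirror positions. The rate of increase in $u$ is the expected number of contacts. Following the strategy of Aizenman and Grimmett \cite{AG}, we show that the first rate dominates a fixed multiple of the second.

The contact density can be arbitrarily small, so estimates that hold with high probability are of no use. We need estimates relative to the contact density. The danger is that most contacts come from thermal excursions of tiny quenched probability. Such excursions collect the reward, but a second replica does not follow them.

\subsubsection{A Harnack inequality}
Our basic tool for relative estimates is Lemma \ref{l:slab}. It conditions on the noise outside a slab and applies Gaussian isoperimetry inside. Together with shear invariance, it bounds the frequency of steep stretches of the path by the occupation of a slab (Proposition \ref{p:slow}). An integration by parts in the normal direction then gives
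\[
M_N(D)\le C\exp(D^{1/100})\,M_N(1)
\]
uniformly in $N$ (Proposition \ref{p:harnack}). From that point on, any estimate relative to a slab is also an estimate relative to the contacts.

\subsubsection{Localization at the wall}
Condition on a path $S$ with a contact at time $t$. As long as a second replica is unlikely to have met $S$, the environment along $S$ has mean close to $\beta$. In strong disorder, paths of such high energy have exponentially small total weight. A large deviation of the environment could offset this. However, conditioning on the second replica only lowers the environment away from it, so such a deviation remains exponentially rare. Hence a positive fraction of contacts are followed by a meeting within bounded time. A local modification turns each meeting into a mirror overlap.

\subsection{Related works and future directions}
The depinning transition was first proved for solvable last passage models by Baik and Rains \cite{BR}. For the log-gamma polymer see \cite{BW,IMS,BCD,DZ}, and for recent work on half-space scaling limits see \cite{DaZ,DDY}. All of these papers concern $d=1$. We are not aware of a published proof of Theorem \ref{t:main} for a non-integrable polymer, or of any version of it for $d\ge2$.

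A wall should be distinguished from a defect that the polymer can cross. An arbitrarily weak defect line pins solvable planar last passage percolation \cite{BSS}. Balents and Kardar \cite{BK} predicted that an arbitrarily weak defect plane pins the polymer when $d=2$. Theorem \ref{t:phase} shows that a reflecting plane behaves differently.

The Gaussian-step model appears in \cite{Mej}, and shear invariance is a standard tool for such models \cite{BD}. Deducing overlap from the mean energy along a path goes back to \cite{Cha,BC}. Li, Sun, Wei and Zhang \cite{LSWZ} recently proved positive overlap on macroscopic time intervals throughout strong disorder on $\mathbb Z^d$. Lemma \ref{l:slope} is the counterpart of their Proposition 3.1, and its proof follows the same strategy. What is new here is overlap within bounded time of a rare event.

Our proof uses that both the steps and the environment are Gaussian. It does not give the order of $u_c(\beta)$ or the critical exponents, and it does not decide whether $\beta_*=\beta_c$ for $d\ge3$.

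\subsection*{Outline}
Section \ref{s:tools} sets up the interpolation and the estimates on partition functions. Section \ref{s:slopes} controls the slopes of the path, and Section \ref{s:harnack} proves the Harnack inequality. The main theorems are proved in Section \ref{s:main}. Appendix \ref{s:app} contains the estimates on the disorder regimes that are needed for Theorem \ref{t:phase}.

\subsection*{Notation}
Constants $c,C>0$ may depend on $d,\rho,\beta$ and on an upper bound for $|u|$. They never depend on $N$ or on the interpolation parameter $s$ introduced below. Named events are written in sans-serif font.

\section{Basic framework and tools}\label{s:tools}

\subsection{The interpolated polymer}
Let $\xi'=\rho*\omega'$ be an independent copy of $\xi$. For $s\in[0,1]$ put
\[
\xi^s_t(x)=\sqrt{1-s}\,\xi_t(\hat x)+\sqrt s\,\xi'_t(x),\qquad C_s(x,x')=(1-s)R(\hat x-\hat x')+sR(x-x').
\]
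The covariance $C_s$ equals $1$ on the diagonal, vanishes when $|\hat x-\hat x'|\ge1$, and satisfies $C_s(x,x')\ge R(x-x')$. If the heights of $x$ and $x'$ sum to at least $1$, then
\begin{equation}\label{e:sides}
C_s(x,x')=\begin{cases}R(\hat x-\hat x')&\text{if $x,x'$ are on the same side of the wall},\\(1-s)R(\hat x-\hat x')&\text{otherwise}.\end{cases}
\end{equation}
Let $H(S)$ be the exponent in \eqref{e:model} with $\xi_t^s(S_t)$ in place of $\xi_t(\hat S_t)$, and let $Z=\int e^H\,dP_N$. The case $s=0$ is the half-space model, and $(s,u)=(1,0)$ is the bulk model.

We write $\la\cdot\ra$ for the Gibbs average over independent replicas $S,S',\dots$, and $\Q=\E\la\cdot\ra$. The law $\Q$ is invariant under time reversal. Set $M(D)=\sum_{t=0}^N\Q(y_t\le D)$. Gaussian integration by parts gives
\begin{equation}\label{e:der}
\partial_s\E\log Z=\frac{\beta^2}2\sum_{t=1}^{N-1}\Q\big[R(\hat S_t-\hat S'_t)-R(S_t-S'_t)\big]\ge0,\qquad \partial_u\E\log Z=M(1)-2.
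\end{equation}
Similarly, $\partial_\beta\E\log Z=-\beta\sum_t\Q[C_s(S_t,S_t')]\le0$.

\begin{lemma}\label{l:plant}
The following hold under $\Q$.
\begin{enumerate}
\item[(a)] Condition on all coordinates of $(S,S')$ except some of those at a single time $t$. The law of the remaining coordinates has a density in $[c,C]$ with respect to the corresponding conditional law under $P_N\otimes P_N$.
\item[(b)] Let $I\subset\{1,\dots,N-1\}$. Given $S$, the sum $\sum_{t\in I}\xi^s_t(S_t)$ has mean $\beta\sum_{t\in I}(1-\Q[C_s(S_t,S'_t)\mid S])$. It falls below this mean by more than $a$ with probability at most $e^{-a^2/(2|I|)}$.
\item[(c)] Fix $S'$, and let $U$ be an increasing function of the values $\xi_t^s(x)$ with $|\hat x-\hat S_t'|>1$. Then $\Q(U>a\mid S')\le\Pr(U>a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_S(t,x)=\beta C_s(S_t,x)$. By the Cameron--Martin formula, the density of $(S,S')$ with respect to $P_N\otimes P_N$ is
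\[
\exp\Big(\sum_t\big[u\ind\{y_t\le1\}+u\ind\{y'_t\le1\}+\beta^2C_s(S_t,S'_t)\big]\Big)\,\E\big[Z(\xi^s+\phi_S+\phi_{S'})^{-2}\big].
\]
Changing the paths at one time changes this by a bounded factor, which proves (a).

In the same way, given $S$, the field $\xi^s-\phi_S$ has density proportional to $1/Z(\cdot+\phi_S)$ with respect to the original Gaussian law. Integration by parts gives the mean in (b). This density is log-concave. By Pr\'ekopa's theorem, the law of $\sum_{t\in I}\xi_t^s(S_t)$ is therefore a log-concave perturbation of a Gaussian of variance $|I|$. Such laws satisfy the Gaussian concentration inequality \cite{Led}.

For (c), the shift $\phi_{S'}$ does not affect $U$, and $1/Z$ is decreasing in the field. Gaussian fields with nonnegative covariances are associated \cite{Pit}, and the claim follows.
\end{proof}

\subsection{Point-to-point partition functions}
Let $Z_k(x,z)$ be the analogue of $Z$ for $k$ consecutive steps from $x$ to $z$, with the Hamiltonian summed over the $k-1$ interior times. In the bulk, a linear shear of the noise shows that the law of $Z_k(x,z)/g_k(z-x)$ does not depend on $(x,z)$. We record three further facts.

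First, moving an endpoint by $v$ multiplies the weight of each path by $\exp(v\cdot V-|v|^2/2)$, where $V$ is the adjacent step up to sign. Integrate $S_k=w+v$ over $|v|\le1$ and apply Jensen's inequality. The terms linear in $v$ average to zero, so
\begin{equation}\label{e:super}
\E\log Z_{k+l}(x,z)\ge\E\log Z_k(x,w)+\E\log Z_l(w,z)-C.
\end{equation}
Hence $F$ and $f$ exist. Also $\E\log Z_k(0,0)$ is at most $Fk+C$ in the half-space and at most $fk+C$ in the bulk.

Second, by convexity of $x\mapsto e^{x\cdot V}$,
\begin{equation}\label{e:corner}
Z_k(x,z)\le C\sum_{x_0,z_0}Z_k(x_0,z_0),
\end{equation}
where $x_0$ and $z_0$ range over the corners of unit lattice cubes containing $x$ and $z$.

Third, $\log Z_k$ is $\beta\sqrt k$-Lipschitz in the white noise. Kahane's inequality \cite{Kah} says that increasing the covariance decreases the expectation of a concave function of a mean-normalized partition function. Since $C_s\ge R$, we get for $u=0$, all $s$ and all $\theta\in(0,1)$ that
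\begin{equation}\label{e:frac}
\E Z_k(x,z)^\theta\le C\exp\Big(\theta fk+\frac{\theta^2\beta^2k}2-\frac{\theta|z-x|^2}{2k}\Big).
\end{equation}

\begin{lemma}\label{l:tube}
For $\delta>0$ there is $K$ such that the following holds for all large $k$, uniformly in $s$, $u$, $z$ and $x$ with $|x^1|\le1$. Let $Z_k^{\rm tube}(x,z)$ be the part of $Z_k(x,z)$ from paths whose interior heights lie in $(1,|z^1|+K]$. Then
\[
\E\log\big(Z_k^{\rm tube}(x,z)/g_k(z-x)\big)\ge(f-\delta)k.
\]
\end{lemma}

\begin{proof}
By symmetry assume $z^1\ge0$. Take $l$ large. By monotone convergence there is $K'$ such that the bulk quantity $\E\log(Z_l/g_l)$ is at least $(f-\delta/2)l$ even if paths must stay within $K'$ of the segment joining their endpoints.

Shift the segment from $x$ to $z$ by $(K'+4)e_1$. Put $j=\lfloor(k-2)/l\rfloor$. Require the path to be within distance $1$ of the shifted segment at times $1,1+l,\dots,1+jl$ and at all later interior times. For the Gaussian bridge from $x$ to $z$ this has probability at least $c_\delta(cl^{-d/2})^j$. Impose the $K'$-restriction on each of the $j$ blocks. All interior points now satisfy $S_t^1\ge2$, where the noise has the bulk law and there is no reward. Jensen's inequality over the constrained positions gives the lower bound
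\[
j\big[(f-\delta/2)l-C\log l\big]-C_\delta .
\]
This suffices when $l$ is large.
\end{proof}

\begin{lemma}\label{l:basic}
$F$ is convex and nondecreasing in $u$, and $F\ge f$. Equality holds for $u\le0$ and fails for large $u$.
\end{lemma}

\begin{proof}
Lemma \ref{l:tube} gives $F\ge f$, and \eqref{e:der} gives $F(\beta,0)\le f$. Confining the path to the unit ball gives $F\ge u-C$, with $C$ independent of $u$. Convexity and monotonicity are inherited from finite $N$.
\end{proof}

The next lemma is the only place where strong disorder enters the proof of Theorem \ref{t:main}. Let $\Phi_N(\beta)=\E\log\int Z_{N+1}(0,z)\,dz$ be the bulk point-to-line free energy with $N$ layers of noise, so that $\Phi_0=0$. We have $\Phi_N/N\to f$. Indeed, the lower bound follows from Jensen's inequality in $z$. For the upper bound, \eqref{e:corner} and \eqref{e:frac} give $\limsup\Phi_N/N\le f+\theta\beta^2/2$ for every $\theta\in(0,1)$.

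\begin{lemma}\label{l:slope}
If $f(\beta)<0$, then $f(\beta+\tau)+\tau^2/2<f(\beta)$ for some $\tau>0$.
\end{lemma}

\begin{proof}
Work in the point-to-line model. Fix $1\le k\le N$ and change the inverse temperature at time $k$ alone to $b\in[0,\beta]$. Let $\Phi_{N,k}(b)$ be the resulting free energy, and let $q_k(b)=\E\la R(S_k-S_k')\ra$. Integration by parts gives $\Phi_{N,k}'=-bq_k$ and $|q_k'|\le Cbq_k$. Thus
\[
\Phi_N\ge\Phi_{N,k}(0)-Cq_k(\beta).
\]
At $b=0$ the partition function has the form $\int g_1(v)\int B(x+v)A(dx)\,dv$. Here $A$ collects the weight up to time $k-1$, and $B$ is an independent stationary field collecting the weight after time $k$. Jensen's inequality in $v$ and stationarity give $\Phi_{N,k}(0)\ge\Phi_{N-1}$. Hence
\[
\tfrac1N\Phi_N'(\beta)=-\tfrac\beta N\sum_{k=1}^Nq_k(\beta)\le c\,(\Phi_N-\Phi_{N-1}),
\]
and one $c$ works at all inverse temperatures in $[\beta,\beta+1]$. Average over $N\le n$, integrate over $[\beta,\beta+\tau]$, and use that $\Phi_n$ is nonincreasing. Letting $n\to\infty$ gives $f(\beta+\tau)-f(\beta)\le c\tau f(\beta)$ for $\tau\le1$. Take $\tau$ small.
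\end{proof}

\section{Controlling the slopes of the path}\label{s:slopes}

In this section we bound the probability of atypical path shapes by the occupation of a slab.

Fix times $0\le t_1<t_3\le N$ with $k=t_3-t_1\ge2$, and fix $D\in[1,\infty]$. Let $Y$ be the contribution to $Z$ of the paths with $y_r\le D+2$ for some $r\in[t_1,t_3]$. The \emph{inner noise} is the restriction of $\omega_r,\omega'_r$, $t_1<r<t_3$, to $\{|x^1|\le D+1\}$. Let $\G$ be generated by the rest of the noise. Then $Z-Y$ is $\G$-measurable. A path with $y_r\le D$ for $t_1<r<t_3$ sees only inner noise at those times. Let $m$ be the conditional median of $Y$ given $\G$.

\begin{lemma}\label{l:slab}
Suppose $0\le X\le Y$, $\Delta>0$, and $\Pr(X>a\mid\G)\le\Pr(Y>e^\Delta a\mid\G)$ for all $a\ge e^{-\Delta}m$. Then
\begin{equation}\label{e:slab}
\E[X/Z]\le Ce^{-c\min(\Delta,\Delta^2/k)}\sum_{r=t_1}^{t_3}\Q(y_r\le D+2).
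\end{equation}
\end{lemma}

\begin{proof}
We condition on $\G$ throughout. Since $\log Y$ is $\beta\sqrt k$-Lipschitz, Gaussian isoperimetry \cite{Led} gives, for $\lambda\ge0$ and $a\ge m$,
\begin{equation}\label{e:iso}
\Pr(Y<e^{-\lambda}m)\le e^{-\lambda^2/(2\beta^2k)},\qquad \Pr(Y>e^\lambda a)\le e^{-\lambda^2/(2\beta^2k)}\,\Pr(Y\ge a).
\end{equation}
Put $a=m+(Z-Y)$ and $p=\E\min(1,Y/a)$. Then $m/a\le2p$, $\Pr(Y\ge a)\le p$, and $p\le2\E[Y/Z]$.

On $\{Y<e^{-\Delta/2}m\}$ we have $X/Z\le Y/Z\le m/a$. By \eqref{e:iso}, this event contributes at most $2pe^{-c\Delta^2/k}$. On its complement $Z\ge e^{-\Delta/2}a$. By hypothesis, $X$ is stochastically dominated by $e^{-\Delta}\max(Y,m)$. So the complement contributes at most
\[
\E\min\Big(1,e^{-\Delta/2}\frac{\max(Y,m)}a\Big)\le2pe^{-\Delta/2}+pe^{-\Delta/4}+\Pr(Y>e^{\Delta/4}a).
\]
The last term is at most $pe^{-c\Delta^2/k}$ by \eqref{e:iso}. Finally, average over $\G$ and bound $\E[Y/Z]$ by the sum in \eqref{e:slab}.
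\end{proof}

We apply the lemma to classes of paths that can be straightened. The \emph{kinetic energy} of a path is $\frac12\sum_r|S_{r+1}-S_r|^2$. Let $\zeta_r\ge0$ be deterministic numbers that vanish outside $(t_1,t_3)$. A \emph{normal shear} lowers each height $y_r$ by $\zeta_r$ and keeps the sign of $S^1_r$. A \emph{transversal shear} subtracts $\zeta_re$ from $S_r$, for a fixed unit vector $e\perp e_1$.

\begin{lemma}\label{l:shear}
Let $\mathcal A$ be a set of paths with $y_r\le D$ for $t_1<r<t_3$. Suppose that a shear $\Theta$ decreases the kinetic energy of every path in $\mathcal A$ by at least $\Delta$. If $\Theta$ is normal, suppose also that $y_r>\zeta_r+1$ on $\mathcal A$ for $t_1<r<t_3$. Then $\Q(S\in\mathcal A)$ is at most the right side of \eqref{e:slab}.
\end{lemma}

\begin{proof}
The map $\Theta$ is injective on $\mathcal A$ and preserves Lebesgue measure and the set of contacts. By \eqref{e:sides} and transversal stationarity, it also preserves covariances. Hence $(H(S))_{S\in\mathcal A}$ and $(H(\Theta S))_{S\in\mathcal A}$ have the same law given $\G$. So, given $\G$, the weight $X=\int_{\mathcal A}e^HdP_N$ has the law of
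\[
\int_{\mathcal A}e^{H(\Theta S)}P_N(dS)\le e^{-\Delta}\int_{\Theta\mathcal A}e^H\,dP_N\le e^{-\Delta}Y.
\]
Apply Lemma \ref{l:slab}.
\end{proof}

Let $t_1<t_2<t_3$ and $a>0$. The \emph{excess} of a real sequence is its value at $t_2$ minus the linear interpolation of its values at $t_1$ and $t_3$. We say that a path has a \emph{hump of size $a$ below $D$} if $y_r\le D$ for $t_1<r<t_3$ and one of the following holds:
\begin{itemize}
\item $y$ has excess at least $a$, and $y_r>a+1$ for $t_1<r<t_3$;
\item $e\cdot S$ has excess at least $a$ for some $e\in\{\pm e_2,\dots,\pm e_d\}$.
\end{itemize}
Take $\zeta$ to be the piecewise linear tent on $[t_1,t_3]$ with apex $\zeta_{t_2}=a$. The corresponding shear decreases the kinetic energy by at least
\[
\Big(\frac1{t_2-t_1}+\frac1{t_3-t_2}\Big)\Big(a^2-\frac{a^2}2\Big)\ge\frac{2a^2}k.
\]
In the normal case, a step across the wall has the extra energy $2y_ry_{r+1}$, which the shear only decreases. Lemma \ref{l:shear} therefore gives
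\begin{equation}\label{e:hump}
\Q(\text{hump})\le Ce^{-c\min(a^2/k,\,a^4/k^3)}\sum_{r=t_1}^{t_3}\Q(y_r\le D+2).
\end{equation}

\begin{definition}
For an integer $L\ge1$ let $\psi_L(r)=\max(L,|r|^{7/8})$. A time $t$ is \emph{$L$-steep} if $y_{t+r}-y_t\ge\psi_L(r)$ for some $r$ with $0\le t+r\le N$. A contact $t$ is \emph{$L$-slow} if it is not $L$-steep and $|S^\perp_{t+r}-S_t^\perp|_\infty<\psi_L(r)$ for all such $r$.
\end{definition}

\begin{proposition}\label{p:slow}
For all large $L$ and all $D\ge1$,
\begin{align}
\sum_t\Q(y_t\le D,\ t\text{ is $L$-steep})&\le C\sum_{h\ge L}e^{-\sqrt h}M(D+3h),\label{e:steep}\\
\sum_t\Q(y_t\le1,\ t\text{ is not $L$-slow})&\le C\sum_{h\ge L}e^{-\sqrt h}M(1+3h)+CN^{9/10}.\label{e:slow}
\end{align}
\end{proposition}

\begin{proof}
By time reversal it suffices to consider $r>0$. Put $b=1-2^{-1/8}$, so that $\psi_L(2r)\le2(1-b)\psi_L(r)$.

\smallskip\noindent\textbf{Step 1.} Suppose that $t$ is steep. Choose $r>0$ maximizing $(y_{t+r}-y_t)/\psi_L(r)$. Put $w=y_{t+r}-y_t\ge\psi_L(r)$ and $h=\lfloor w\rfloor\ge L$. By maximality, $y_{t+j}\le y_t+2(1-b)w$ for $0\le j\le\min(2r,N-t)$. Consider the line
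\[
j\mapsto y_t+(1-b)wj/r+bw/2 .
\]
The height is below this line at $j=0$. It is also below it at $j=\min(2r,N-t)$, since $y_N=0$. At $j=r$ it exceeds the line by $bw/2$. Let $t_2=t+r$, and let $t_1<t_2<t_3$ be the nearest times at which the height is at most the line. These times carry a hump of size $bh/4$ below $D+2h+2$, provided that $bL>4$.

We have $k\le2r\le Ch^{8/7}$, so the exponent in \eqref{e:hump} is at least $ch^{4/7}$. Given $t$ and $h$, the number of choices of $(t_1,t_2,t_3)$ is polynomial in $h$, and all these times lie within $Ch^{8/7}$ of $t$. Summing over $t$ and $h$ proves \eqref{e:steep}.

\smallskip\noindent\textbf{Step 2.} Suppose that $t$ is a contact that is neither steep nor slow. Choose $r>0$ maximizing $|S_{t+r}^\perp-S_t^\perp|_\infty/\psi_L(r)$. Let $w=e\cdot(S_{t+r}-S_t)\ge\psi_L(r)$ be the numerator, with $e$ a signed coordinate vector, and put $h=\lfloor w\rfloor$.

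If $t+2r\le N$, maximality shows that $e\cdot S$ has excess at least $bw$ on $(t,t+r,t+2r)$. Since $t$ is not steep, this is a hump of size $bh$ below $2h+3$. We sum as in Step 1.

If $t+2r>N$, then either $t>N-N^{9/10}$ or $w\ge cN^{63/80}$. In the second case $\max_j|S_j^\perp|_\infty\ge cN^{63/80}$. This is a hump on $[0,N]$ with $D=\infty$, and by \eqref{e:hump} its probability is at most $CN^2e^{-cN^{3/20}}$. This proves \eqref{e:slow}.
\end{proof}

\section{Controlling the occupation near the wall}\label{s:harnack}

We now show that the occupation of a slab is controlled by the number of contacts. Put $\gamma=1/100$.

\begin{proposition}[Harnack inequality]\label{p:harnack}
For all $D\ge1$ we have $M(D)\le Ce^{D^\gamma}M(1)$.
\end{proposition}

\begin{proof}
Let $M^*$ be the maximum of $M(D)e^{-D^\gamma}$ over integers $D\ge1$, and from now on let $D$ be a maximizer. We must show that $M^*\le CM(1)$. In Steps 1--3 we prove that, for some constant $D_1$,
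\begin{equation}\label{e:goal}
M(D)\le CD^{11}\qquad\text{if }D\ge D_1.
\end{equation}
This gives $M^*\le C\le CM(1)$ when $D\ge D_1$, because $M(1)\ge2$. Step 4 treats $D<D_1$. For Steps 1--3 set
\[
n=D^{10},\qquad \ell=D^{40},\qquad L=\lfloor D/4\rfloor .
\]

\smallskip\noindent\textbf{Step 1. Regular paths.} Let $t\in[n,N-n]$, and call $[t-n,t+n]$ the window of $t$. A path is \emph{regular at $t$} if one of the following holds in this window:
\begin{itemize}
\item all heights exceed $2\ell$;
\item all heights lie in $(D/2,3\ell]$, no time is $L$-steep, and no step crosses the wall.
\end{itemize}
If a height in the window is at most $2\ell$ and its time is not steep, then all heights in the window are at most $3\ell$. So an irregular path has a time $r$ in the window of one of three types:
\begin{enumerate}
\item[(i)] $y_r\le D/2$;
\item[(ii)] $y_r\le3\ell$ and $r$ is $L$-steep;
\item[(iii)] the step $(r,r+1)$ crosses the wall, $y_r,y_{r+1}\in(D/2,3\ell]$, and $y_{r-1}\le y_r+L$.
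\end{enumerate}
By maximality of $D$, the expected number of times of type (i) is at most $Ce^{-cD^\gamma}M(D)$. Since $\ell^\gamma=D^{2/5}$, the bound \eqref{e:steep} shows that the expected number of type (ii) is at most $Ce^{-c\sqrt D}M^*$.

For type (iii), lower $y_r$ by $1$. The energy of the step $(r,r+1)$ decreases by $y_r+y_{r+1}-\frac12$, and that of the previous step increases by at most $L+\frac12$. Lemma \ref{l:shear} with $k=2$ and $\Delta=D/2$ bounds the expected number of such times by $Ce^{-cD}M(3\ell+2)\le Ce^{-cD}M^*$. Since $M^*\le M(D)$, we conclude that
\begin{equation}\label{e:irr}
\sum_t\Q(S\text{ is irregular at }t)\le Cne^{-cD^\gamma}M(D).
\end{equation}

\smallskip\noindent\textbf{Step 2. Integration by parts.} Choose a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,2]$, equals $1$ on $[3,\ell]$, and equals $0$ on $[2\ell,\infty)$. We require $|\chi'|\le C$ everywhere and $|\chi'|\le C/\ell$ on $[3,\infty)$. Choose a smooth nonincreasing $G$ that equals $1$ on $[0,D-2]$, equals $0$ on $[D+1,\infty)$, and satisfies $G'\le-c$ on $[D-1,D]$. Define
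\begin{gather*}
\eta_r=(1-|r-t|/n)_+,\qquad v_r=\eta_r\chi(y_r)\operatorname{sgn}(S_r^1),\\
A(S)=\sum_r(S^1_{r+1}-S_r^1)(v_{r+1}-v_r)-\sum_r\eta_r\chi'(y_r),\qquad J(S)=\sum_rv_r\,\partial_1\xi_r^s(S_r).
\end{gather*}
Integrate by parts along the vector field $\sum_rv_r\,\partial/\partial S_r^1$. This field vanishes near the wall and on the support of the reward. We get $\la G'(y_t)\ra=\la G(y_t)(A-\beta J)\ra$ and $\la A-\beta J\ra=0$. Therefore
\[
\la G'(y_t)\ra=\big\la G(y_t)\big[A(S)-A(S')-\beta(J(S)-J(S'))\big]\big\ra .
\]
Let $K(S,S')$ be the covariance of $J(S)$ and $\sum_r\xi_r^s(S'_r)$, and put $\Gamma(S,S')=K(S,S')+K(S',S)$. Note that $K(S,S)=0$. Gaussian integration by parts, with a third replica $S''$, gives
\begin{equation}\label{e:ward}
\Q[G'(y_t)]=\Q\Big[G(y_t)\Big(A(S)-A(S')+\beta^2\Gamma(S,S')-\beta^2\Gamma(S',S'')\Big)\Big].
\end{equation}
By \eqref{e:sides}, the contribution of time $r$ to $\Gamma(S,S')$ is $\eta_r(\chi(y_r)-\chi(y'_r))\,\partial_1R(\hat S_r-\hat S'_r)$, multiplied by $1$ or $1-s$. It is $O(1/\ell)$ unless both heights are at most $4$. Thus
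\begin{equation}\label{e:gam}
|\Gamma(S,S')|\le Cn/\ell+Cn\ind\{S\text{ is irregular at }t\}.
\end{equation}

\smallskip\noindent\textbf{Step 3. Proof of \eqref{e:goal}.} A regular path of the first kind has $A=0$. For a regular path of the second kind, no time in the window is steep, so any two heights there differ by at most $\psi_L$ of the time difference. In particular, single increments are at most $L$, and $\chi(y_r)=\chi(y_t)+O(n/\ell)$. Hence
\[
A=\chi(y_t)\,\frac{2y_t-y_{t-n}-y_{t+n}}n+O\Big(\frac{n^2D}\ell\Big)=O(D^{-5/4}).
\]
For an arbitrary path,
\[
|A|\le Cn\ell+2\sum_{r=t-n}^{t+n-1}\big(|y_{r+1}-y_r|-\ell\big)_+\ind\{\min(y_r,y_{r+1})\le2\ell\}.
\]
Apply \eqref{e:steep} at each steepness level at least $\ell$. It shows that the expectation of the last sum, summed over $t$, is at most $Cne^{-c\sqrt\ell}M^*$.

Now sum \eqref{e:ward} over $t\in[n,N-n]$. We have $\sum_t\Q[G(y_t)]\le M(D+1)\le CM(D)$. Together with \eqref{e:irr} and \eqref{e:gam}, this bounds the absolute value of the right side by
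\[
C\big(D^{-5/4}+n^2\ell e^{-cD^\gamma}\big)M(D).
\]
The absolute value of the left side is at least $c\,(M(D)-M(D-1)-2n)$. By maximality,
\[
M(D)-M(D-1)\ge\big(1-e^{(D-1)^\gamma-D^\gamma}\big)M(D)\ge cM(D)/D.
\]
For large $D$, comparing the two sides yields $M(D)\le CnD$, which is \eqref{e:goal}.

\smallskip\noindent\textbf{Step 4.} Suppose $D<D_1$, so that $M^*\le M(D_1)$. By \eqref{e:steep}, we can fix a constant $L'$ such that the expected number of $L'$-steep times of height at most $D_1$ is at most $M^*/2$. Any other interior time $t$ of height at most $D_1$ satisfies $y_{t\pm1}\le D_1+L'$. Given the latter event, $t$ is a contact with probability at least $c$, by Lemma \ref{l:plant}(a). Hence $M^*\le M^*/2+CM(1)$, and the proof is complete.
\end{proof}

\section{Proof of main theorems}\label{s:main}

We first deduce the main theorems from the following proposition, whose proof is given in Section \ref{s:tech}.

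\begin{proposition}\label{p:mirror}
Suppose $f(\beta)<0$. There is $u_0>0$ such that, for all $s\in[0,1]$, $u\in[0,u_0]$ and $N$,
\[
\sum_{t=1}^{N-1}\Q\big[R(\hat S_t-\hat S'_t)-R(S_t-S'_t)\big]\ge cM(1)-CN^{9/10}.
\]
\end{proposition}

\subsection{Proof of Theorems \ref{t:main}, \ref{t:phase} and \ref{t:path}}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:der} and Proposition \ref{p:mirror}, there is $\kappa\in(0,u_0]$ such that
\[
\partial_s\E\log Z\ge\kappa\,\partial_u\E\log Z-CN^{9/10}\qquad\text{on }(0,1)\times[0,u_0].
\]
Integrating along the segment $u=\kappa(1-s)$ gives
\[
\E\log Z_N(\beta,\kappa)\le\E\log Z_N^{\rm bulk}(\beta)+CN^{9/10}.
\]
Thus $F(\beta,\kappa)=f(\beta)$, and $u_c(\beta)\ge\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:phase}]
By Lemma \ref{l:strong}, $\beta_c=0$ for $d\le2$, and $\beta_c<\infty$ for every $d$. The first assertion now follows from Theorem \ref{t:main}. For $d\ge3$ put $\beta_*=\inf\{\beta:u_c(\beta)>0\}$. Theorem \ref{t:main} gives $\beta_*\le\beta_c$, and Lemma \ref{l:weak} gives $\beta_*>0$. Since $F$ is nonincreasing in $\beta$, the function $u_c$ is nondecreasing on the interval $\{f=0\}$. It is positive outside this interval. Hence $u_c(\beta)>0$ for all $\beta>\beta_*$.
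\end{proof}

\begin{proof}[Proof of Theorem \ref{t:path}]
Take $s=0$. If $u<u_c$, then $F$ is constant near $u$. Convexity and \eqref{e:der} give $M(1)=o(N)$, and Proposition \ref{p:harnack} proves (a).

For (b), let $\lambda=F-f>0$. An interval between consecutive contacts is a \emph{long excursion} if its length is at least $k$. Let $\Lambda$ be the total length of the long excursions, and put $\widetilde Z=\int e^{H+\lambda\Lambda}dP_N$. For $\theta\in(0,1)$, Jensen's inequality gives
\[
\lambda\,\Q[\Lambda]\le\theta^{-1}\log\E\widetilde Z^\theta-FN+o(N).
\]
Cut the path at the endpoints of its long excursions. This gives at most $2N/k+1$ pieces. Decompose $\widetilde Z$ according to the cutting times, the set of pieces that are long excursions, and the unit cubes containing the path at the cutting times. Bound each piece using \eqref{e:corner}, and bound the noise at each cutting time by its supremum over the cube. The resulting factors are independent.

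A piece of length $l$ between corners $x_0,z_0$ has $\theta$-th moment at most
\[
C\exp\Big(\theta Fl+\frac{\theta^2\beta^2l}2-\frac{\theta|z_0^\perp-x_0^\perp|^2}{2l}\Big).
\]
For a long excursion, with its factor $e^{\lambda l}$, this is \eqref{e:frac}. For the other pieces, a transversal shear reduces to $x_0^\perp=z_0^\perp=0$. The corners have bounded height, so \eqref{e:super} gives $\E\log Z_l(x_0,z_0)\le Fl+C$, and Gaussian concentration gives the claim.

Summing over the cubes costs a factor $C(l/\theta)^{d/2}$ per piece. There are at most $2N/k+1$ pieces. So, using $(\sum_ia_i)^\theta\le\sum_ia_i^\theta$,
\[
\log\E\widetilde Z^\theta\le\big(\theta F+\theta^2\beta^2/2+\e_k(\theta)\big)N+o(N),
\]
where $\e_k(\theta)\to0$ as $k\to\infty$. Letting $k\to\infty$ and then $\theta\to0$ shows that $\lim_k\limsup_N\Q[\Lambda]/N=0$.

Finally, let $L\ge k$. A time of height greater than $L+1$ either lies in a long excursion or comes at most $k$ steps after an $L$-steep contact. By \eqref{e:steep}, the expected number of times of the second kind is at most $Ck(N+1)\sum_{h\ge L}e^{-\sqrt h}$. Let $N\to\infty$, then $L\to\infty$, then $k\to\infty$.
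\end{proof}

\subsection{Proof of Proposition \ref{p:mirror}}\label{s:tech}
We divide the proof into four steps, and write $M=M(1)$.

\smallskip\noindent\textbf{Step 1. Parameters and events.} By Lemma \ref{l:slope}, choose $\tau,\delta>0$ with
\[
f(\beta)-f(\beta+\tau)-\tau^2/2=6\delta .
\]
Put $u_0=\delta$ and $\e=\min(\delta/\tau,\beta)$. Let $\m{Slow}_t$ be the event that $t$ is an $L$-slow contact of $S$. By \eqref{e:slow} and Proposition \ref{p:harnack}, we can fix $L$ so that
\begin{equation}\label{e:many}
\sum_t\Q(\m{Slow}_t)\ge M/2-CN^{9/10}.
\end{equation}
Define
\[
T_t=\min\{k\ge0:|\hat S_{t+k}-\hat S'_{t+k}|\le1\},\qquad \m{High}_{t,k}=\Big\{\sum_{j=1}^{k-1}\xi^s_{t+j}(S_{t+j})\ge(\beta-\e)(k-1)\Big\}.
\]
Both replicas end at the origin, so $T_t\le N-t$. We claim that, for all large $k$,
\begin{equation}\label{e:key}
\sum_{t\le N-k}\Q(\m{Slow}_t,\ T_t=k,\ \m{High}_{t,k})\le Ce^{-ck}M.
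\end{equation}
We prove \eqref{e:key} in Step 4.

\smallskip\noindent\textbf{Step 2. The replicas meet in bounded time.} Put $p=\e/(2\beta)$. Given $S$, let $k^*$ be the least $k$ with $\Q(T_t\le k\mid S)\ge p$. For $j<k^*$ we have
\[
\Q[C_s(S_{t+j},S'_{t+j})\mid S]\le\Q(T_t\le j\mid S)<p .
\]
By Lemma \ref{l:plant}(b), for each $k\le k^*$ the event $\m{High}_{t,k}$ fails with conditional probability at most $e^{-\e^2(k-1)/8}$. Hence, for any $k_0$,
\[
p\le\Q(T_t\le k_0\mid S)+\sum_{k_0<k\le N-t}\Big(\Q(T_t=k,\ \m{High}_{t,k}\mid S)+e^{-\e^2(k-1)/8}\Big).
\]
Multiply by the indicator of $\m{Slow}_t$, take expectations, and sum over $t$. By \eqref{e:many} and \eqref{e:key}, we can fix $k_0$ so that
\begin{equation}\label{e:meet}
\sum_t\Q(\m{Slow}_t,\ T_t\le k_0)\ge pM/4-CN^{9/10}.
\end{equation}

\smallskip\noindent\textbf{Step 3. From meetings to mirror overlaps.} On the event in \eqref{e:meet}, put $r=t+T_t$. Each $r$ arises from at most $k_0+1$ values of $t$. Since $t$ is slow, the heights $y_r,y_{r\pm1}$ and the distances $|S^\perp_{r\pm1}-S_r^\perp|$ are bounded by a constant. Since the replicas meet at $r$, so are $y'_r$ and $|S_r^\perp-S_r'^\perp|$.

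By \eqref{e:steep} and Proposition \ref{p:harnack}, for a large constant $L'$ we may discard the times $r$ that are $L'$-steep for $S'$, at a cost of at most $pM/8$ in \eqref{e:meet}. We also discard $r=0$ and $r=N$. It follows that, for some constant $K$,
\[
\sum_{r=1}^{N-1}\Q(\m B_r)\ge cM-CN^{9/10},\qquad \m B_r=\big\{y_{r\pm1}\le K,\ y'_{r\pm1}\le K,\ |S^\perp_{r\pm1}-S_r'^\perp|\le K\big\}.
\]
The event $\m B_r$ does not involve $S_r$ or $S_r'^1$. Fix $a\in(0,1/2)$ such that $R\ge1/2$ on the ball of radius $a$. By Lemma \ref{l:plant}(a), given $\m B_r$, with probability at least $c$ we have
\[
S_r'^1\in[1,2],\qquad \big|S_r-(-S_r'^1,S_r'^\perp)\big|\le a .
\]
On this event $R(\hat S_r-\hat S'_r)\ge1/2$ and $R(S_r-S'_r)=0$. The difference of these two quantities is always nonnegative, so the proposition follows.

\smallskip\noindent\textbf{Step 4. Proof of \eqref{e:key}.} Use the notation of Section \ref{s:slopes} with $t_1=t$, $t_3=t+k$ and $D=2k$. Write $Z=\int Z_k(x,z)\,\pi(dx,dz)$, where $x=S_t$ and $z=S_{t+k}$. The measure $\pi$ collects the weight outside the interval $(t,t+k)$ and is $\G$-measurable. Put
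\[
\Omega=\{(x,z):|x^1|\le1,\ |z-x|_\infty\le k\},\qquad \bar Y=e^{f(\beta)k}\int_\Omega g_k(z-x)\,\pi(dx,dz).
\]
For large $k$, the event $\m{Slow}_t$ implies $(S_t,S_{t+k})\in\Omega$.

We first bound the median $m$ from below. For $(x,z)\in\Omega$, the paths in Lemma \ref{l:tube} contribute to $Y$ and see only inner noise. That lemma and Jensen's inequality give $\E[\log Y\mid\G]\ge\log\bar Y-\delta k$. By Gaussian concentration, for large $k$,
\begin{equation}\label{e:median}
m\ge e^{-2\delta k}\bar Y.
\end{equation}

Now fix $S'$. Let $X(S')$ be the total weight of the paths $S$ that satisfy $(S_t,S_{t+k})\in\Omega$, $T_t=k$ and $\m{High}_{t,k}$. The probability in \eqref{e:key} is at most $\Q[X(S')/Z]$. We have $X(S')\le Y$, and $X(S')=0$ unless $y'_{t+k}\le k+2$.

Let $Z_k^*(x,z)$ be the partition function at inverse temperature $\beta+\tau$ and reward $0$, restricted to paths with $|\hat S_r-\hat S'_r|>1$ for $t<r<t+k$. Put
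\[
U(S')=\sup\big\{Z_k^*(x,z)/g_k(z-x):(x,z)\in\Omega,\ |\hat z-\hat S'_{t+k}|\le1\big\}.
\]
On $\m{High}_{t,k}$, the disorder weight of a path on $(t,t+k)$ at inverse temperature $\beta$ is at most $e^{(\tau\e+\tau^2/2)k}$ times its weight at $\beta+\tau$. The reward is at most $\delta k$. By the choice of parameters in Step 1,
\begin{equation}\label{e:XU}
X(S')\le e^{-(f(\beta+\tau)+4\delta)k}\,U(S')\,\bar Y .
\end{equation}

The supremum defining $U$ involves $O(k^d)$ pairs of unit cubes. On each pair $g_k(z-x)$ varies by a bounded factor, because $|z-x|_\infty\le k$. Drop the restriction on the paths, and apply \eqref{e:corner} and \eqref{e:frac} at inverse temperature $\beta+\tau$. For a small fixed $\theta$, Markov's inequality gives, for every deterministic $S'$,
\[
\Pr(\m{Bad})\le Ce^{-ck},\qquad \m{Bad}=\big\{U(S')>e^{(f(\beta+\tau)+\delta)k}\big\}.
\]
The variable $U(S')$ is an increasing function of the noise away from $S'$. So Lemma \ref{l:plant}(c) gives $\Q(\m{Bad}\mid S')\le Ce^{-ck}$. Since $X(S')\le Z$, the event $\m{Bad}$ contributes at most $Ce^{-ck}\,\Q(y_{t+k}\le k+2)$ to $\Q[X(S')/Z]$.

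Off $\m{Bad}$, the bounds \eqref{e:median} and \eqref{e:XU} give $X(S')\le\min(Y,e^{-\delta k}m)$. The right side does not depend on $S'$, and it satisfies the hypothesis of Lemma \ref{l:slab} with $\Delta=\delta k$. Altogether,
\[
\Q[X(S')/Z]\le Ce^{-ck}\sum_{r=t}^{t+k}\Q(y_r\le2k+2).
\]
The sum over $t$ is at most $Cke^{-ck}M(2k+2)$. By Proposition \ref{p:harnack}, this is at most $Ce^{-ck/2}M$. This proves \eqref{e:key} and completes the proof. \qed

\appendix
\section{The disorder regimes}\label{s:app}

The first lemma adapts the change of measure of Lacoin \cite{Lac} to our model. The coarse-graining criterion is in the form used in \cite{BCT}.

\begin{lemma}\label{l:strong}
We have $f(\beta)<0$ if $\beta$ is large, and for every $\beta>0$ if $d\le2$.
\end{lemma}

\begin{proof}
Let $W_n(\nu)$ be the bulk point-to-line partition function with $n$ layers of noise and initial law $\nu$. Let $\e_n$ be the supremum of $\E W_n(\nu)^{1/2}$ over all $\nu$ supported in a cube of side $\sqrt n$. Tile $\R^d$ by such cubes, indexed by $j\in\mathbb Z^d$. The part of $W_n(\nu)$ that ends $j$ cubes away has half-moment at most $\min(\e_n,Ce^{-c|j|^2})$. If $\e_n$ is below a constant depending only on $d$, these bounds sum to at most $1/2$. Conditioning at multiples of $n$ then gives $\E W_{nl}(\delta_0)^{1/2}\le2^{-l}$, and hence $f<0$.

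For large $\beta$, we have $\e_1\le C\,\E\sup_{x\in[0,1]^d}e^{\beta\xi_1(x)/2-\beta^2/4}$ with $C$ independent of $\beta$. This tends to $0$ by Gaussian concentration.

Now let $d\le2$. Let $B$ be the ball of radius $K\sqrt n$ around the center of the initial cube, and put
\[
X=\sum_{1\le t<t'\le n}\frac1{t'-t}\iint_{B^2}\ind\big\{|x-x'|\le\sqrt{t'-t}+1\big\}\,\omega_t(dx)\,\omega_{t'}(dx').
\]
Then $\E X=0$ and $\E X^2\le C_Kn^2\log n$. So $\m E=\{X\ge n(\log n)^{3/4}\}$ has probability $o(1)$.

Under the measure $W_n(\nu)\,d\Pr$, the noise $\omega_t$ is shifted by $\beta\rho(\cdot-S_t)$, where $S$ is an independent free walk. The shift adds to $X$ a centered Gaussian term of variance at most $Cn^2\log n$ and a term depending only on $S$. If $S$ stays in $B$ at distance at least $1$ from its boundary, the latter term is at least
\[
c\sum_{t<t'}(t'-t)^{-1}\ind\big\{|S_{t'}-S_t|\le\sqrt{t'-t}\big\}.
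\]
This sum has mean at least $cn\log n$. Its variance is at most $Cn^2\log n$, since terms with disjoint time intervals are independent. Thus $\E[W_n(\nu)\ind_{\m E^c}]\to0$ uniformly in $\nu$, as $n\to\infty$ and then $K\to\infty$. By Cauchy--Schwarz,
\[
\E W_n(\nu)^{1/2}\le\Pr(\m E)^{1/2}+\E[W_n(\nu)\ind_{\m E^c}]^{1/2},
\]
so $\e_n\to0$.
\end{proof}

Next we record a bound for the pure model. A Gaussian bridge of length $N$ has at least $c\sqrt N$ contacts on average. By \eqref{e:super} and Jensen's inequality, $F(0,u)\ge(cu\sqrt N-C\log N)/N$ for $u\in(0,1)$ and $N\ge2$. Taking $N=\lceil u^{-9/4}\rceil$ gives
\begin{equation}\label{e:pure}
F(0,u)\ge u^{5/2}\qquad\text{for all small }u>0 .
\end{equation}

\begin{lemma}\label{l:weak}
If $d\ge3$ and $\beta$ is small, then $u_c(\beta)=0$.
\end{lemma}

\begin{proof}
Chen \cite[Theorem 1]{Che} proved the following. If $V$ is a convex function of a standard Gaussian vector with all exponential moments finite, then $\lambda\mapsto\lambda^{-1}\log\E e^{\lambda V}$, extended by $\E V$ at $\lambda=0$, is convex. By finite-dimensional approximation this applies to the convex Lipschitz function $\log Z_N$. Using $\lambda=0,1,2$ we get
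\[
\E\log Z_N\ge2\log\E Z_N-\tfrac12\log\E Z_N^2 .
\]
Note that $\E Z_N(\beta,u)=Z_N(0,u)$. Put $O=\sum_tR(\hat S_t-\hat S'_t)$. By H\"older's inequality,
\[
\E Z_N^2\le Z_N(0,4u/3)^{3/2}\Big(\iint e^{4\beta^2O}dP_N\,dP_N\Big)^{1/4}.
\]
The quantity $O$ is at most the overlap of $S$ with $S'$ plus its overlap with the mirror image of $S'$. Bound the density of the last step by $1$ and apply Cauchy--Schwarz. The double integral is then at most the expectation of $\exp(8\beta^2\sum_{t\ge1}R(S_t-S_t'))$ for two free walks. For $d\ge3$ and small $\beta$, this is finite by transience and Khas'minskii's lemma. Therefore
\[
F(\beta,u)\ge2F(0,u)-\tfrac34F(0,4u/3).
\]
Taking $u=0$ gives $f(\beta)=0$. If $F(0,4u/3)\ge\frac83F(0,u)$ held for all small $u>0$, iteration would give $F(0,u)\le Cu^3$, contradicting \eqref{e:pure}. Hence $F(\beta,u)>0$ for arbitrarily small $u>0$. By monotonicity in $u$, we conclude that $u_c(\beta)=0$.
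\end{proof}

\end{document}
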